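\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Ambient Lipschitz equivalence in all dimensions]{Ambient Lipschitz equivalence of real singularities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le k<n$. We prove that a semialgebraic outer bi-Lipschitz class of $k$-dimensional germs in $\R^n$ can contain infinitely many ambient Lipschitz classes if and only if $4\le n\le 2k$. In this range there is such an infinite family with the ambient topology and the tangent cone of any given germ $S$. For $k\ge3$ its members are normally embedded whenever $S$ is, and for $n=k+2\ge5$ they are outer bi-Lipschitz equivalent to $S$ itself. This extends the theorem of Birbrair and Gabrielov on surfaces in $\R^4$ to the optimal range of dimensions.
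\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz type of a semialgebraic germ in $\R^n$ can be understood in three senses. Two germs are \emph{inner} equivalent if they are bi-Lipschitz homeomorphic for their length metrics, and \emph{outer} equivalent if they are so for the Euclidean distance. They are \emph{ambient Lipschitz} equivalent if a bi-Lipschitz homeomorphism germ of $(\R^n,0)$, not necessarily semialgebraic, carries one onto the other. A germ is \emph{normally embedded} if its two metrics are equivalent. The ambient Lipschitz type determines both the outer type and the ambient topological type. We ask in which dimensions infinitely many ambient Lipschitz types can share these two.

Birbrair and Gabrielov \cite[Theorem 4.1]{BG} showed that this happens for surfaces in $\R^4$, within every ambient topological type, and for surfaces whose tangent cones are topologically equivalent to each other. With Brandenbursky \cite{BBG} they encoded all knots in a single outer class of topologically trivial surfaces in $\R^4$. It was conjectured in \cite{BG} that the outer and the topological type of a normally embedded surface determine its ambient type. Birbrair and Medeiros \cite{BM} proved this for isolated singularities in $\R^3$. Birbrair, Denkowski, Medeiros and Sampaio \cite{BDMS} disproved it in $\R^4$, using ``microknots'' on surfaces whose link is a segment or a nontrivial knot. In the other direction, Birbrair, Fernandes and Jelonek \cite{BFJ} proved that every semialgebraic outer equivalence of $k$-dimensional germs in $\R^n$ extends to an ambient one when $n\ge 2k+1$. For surfaces in $\R^3$, finiteness of the number of ambient types is asserted without proof in the introduction of \cite{BG2}.

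Our main result, Theorem \ref{main}, settles the question for all $k<n$, outer equivalences being semialgebraic. If $4\le n\le 2k$, every $k$-dimensional germ $S\subset\R^n$ can be modified inside an arbitrarily thin horn so as to give infinitely many ambient types in one outer class, all with the topology and the tangent cone of $S$. In all other dimensions each outer class contains finitely many ambient types. In particular the bound of \cite{BFJ} is sharp for every $k\ge2$, even for topologically trivial germs.

For $k\ge3$ we obtain two further conclusions, both of which fail for a plane in $\R^4$. First, the modification preserves normal embedding. Thus the analogue of the conjecture of \cite{BG} fails in every topological type whenever $3\le k<n\le2k$. Second, in codimension two the new germs are outer equivalent to $S$. Thus no germ of codimension two in $\R^n$, $n\ge5$, not even a linear subspace, is determined up to finitely many possibilities by its outer and topological types.

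Section 2 gives three local examples, in codimensions one, two, and at least three. Section 3 proves the finiteness theorem in $\R^3$. In Section 4 we insert the examples into a given germ and distinguish the results by applying Sampaio's rescaling argument \cite{S} with moving centres. All germs are closed and semialgebraic.

\section{Examples in $\R^N$}

Let $\R^m\subset\R^N$ be a coordinate subspace. Later $m=k-1$ and $N=n-1$. Our examples depend on an integer $i\ge1$ and on a parameter $0<\e<\e_i$. ``Uniformly'' means with constants independent of $\e$; they may depend on $i$. Closed sets \emph{converge} if, with the point at infinity added, they converge in the Hausdorff metric of the sphere.

\begin{definition}
Semialgebraic families of closed sets $Z^i_\e\subset\R^N$ form a \emph{series of patches} if there is a closed cube $B$ centred at $0$ such that:
\begin{itemize}
\item[(P1)] $Z^i_\e$ coincides with $\R^m$ outside $\Int B$, and the pair $(B,B\cap Z^i_\e)$ is homeomorphic to $(B,B\cap\R^m)$.
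\item[(P2)] For all $i,j$ there is a semialgebraic family of uniformly bi-Lipschitz homeomorphisms $Z^i_\e\to Z^j_\e$ equal to the identity outside $\Int B$.
\item[(P3)] For some $a\in\{0,1\}$ and $c\in B$, the sets $\e^{-a}(Z^i_\e-c)$ converge to a set $L_i$ as $\e\to0$. Each homeomorphism type occurs only finitely often among the pairs $(\R\times\R^N,\R\times L_i)$.
\end{itemize}
\end{definition}

The following lemma will be used to check normal embedding. A \emph{box} is a product of closed intervals, possibly degenerate or unbounded.

\begin{lemma}\label{boxes}
Let $Z_\e$ be a finite union of boxes such that, on each axis, distinct endpoints of their intervals differ by at least $\eta=\eta(\e)$. Suppose that every point of $Z_\e$ can be joined in $Z_\e$, by a path of length $O(\eta)$, to a uniformly normally embedded subset $Y_\e$. Then $Z_\e$ is uniformly normally embedded.
\end{lemma}

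\begin{proof}
Two points at distance at least $\eta$ are joined through $Y_\e$. Two points at a smaller distance lie in boxes whose intervals intersect on every axis. These boxes have a common point each of whose coordinates lies between the corresponding coordinates of the two points. Join both points to it by segments.
\end{proof}

Write $(x,s)$ for the coordinates in $\R^{m+1}\subset\R^N$. If a piecewise linear (PL) $(m+1)$-ball $V\subset\R^{m+1}\cap\{s\ge0\}$ meets $\R^m$ in an $m$-dimensional box $D$, put
$$Z(V)=(\R^m\cup\partial V)\setminus\Int D .$$
Let $K_i$ be the connected sum of $i$ trefoils. Its group has at least $3^{i+1}$ homomorphisms to the symmetric group $S_3$, given by the Fox colourings.

\medskip
\noindent{\bf Example 1.} Let $m=N-1\ge2$, or let $(m,N)=(1,3)$. We push a thin finger out of $\R^m$ and tie a small knot in it. This combines the band of \cite{BBG}, the microknots of \cite{BDMS} and Artin's spinning. Put
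$$V_\e=[0,\e^2]^{m+3-N}\times[-1,1]^{N-3}\times[0,2].$$
Then $V_0$ is an $(N-2)$-cube. Let $(u,y)\in\R^{N-2}\times\R^2$ be coordinates with origin at its centre $c$, in which $V_0=[-1,1]^{N-2}\times\{0\}$.

Choose a PL embedding $e_i:[0,\infty)\times[-1,1]^2\to[0,\infty)\times\R^2$ which ties the part over $(1,2)$ into the knot $K_i$ inside $(1,2)\times\R^2$ and is the identity elsewhere. For $|y|_\infty\le1$ put
$$E_i(u,y)=(\rho\, u/|u|,\,y'),\qquad\text{where }(\rho,y')=e_i(|u|,y).$$
This is a semialgebraic bi-Lipschitz embedding, equal to the identity unless $1<|u|<2$. Define $E_{i,\e}$ as $\e E_i(\,\cdot\,/\e)$ on the tube $\{|y|_\infty\le\e\}$ and as the identity on the slab $\{|s|\le1/2\}$. Let $Z^i_\e=E_{i,\e}(Z(V_\e))$.

\begin{theorem}\label{ex1}
These sets form a series of patches. If $m=N-1$, they are uniformly normally embedded.
\end{theorem}

\begin{proof}
The map $E_{i,\e}$ is uniformly bi-Lipschitz on the tube. It moves only points within $O(\e)$ of $c$, and moves them by $O(\e)$. So it is a uniformly bi-Lipschitz embedding of the union of the tube and the slab. This gives (P2).

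Pushing across the box $V_\e$ (a cellular move, see \cite[Chapter 4]{RS}) gives a homeomorphism $G$ of $\R^N$ with $G(\R^m)=Z(V_\e)$, supported in an arbitrarily small neighbourhood of $V_\e$. The map $E_{i,\e}GE_{i,\e}^{-1}$, extended by the identity, takes $\R^m$ to $Z^i_\e$. This gives (P1).

The sets $\e^{-1}(Z^i_\e-c)$ converge to $L_i=E_i(\R^{N-2}\times\{0\})$. The map $(u,y)\mapsto(|u|,y)$ exhibits the complement of the knotted ray $e_i([0,\infty)\times\{0\})$ in the half-space as a retract of $\R^N\setminus L_i$. Hence the fundamental group of the complement of $\R\times L_i$ has at least $3^{i+1}$ homomorphisms to $S_3$. Being finitely generated, it has only finitely many. This gives (P3).

Let $m=N-1$, so that $D=[0,\e^2]^2\times[-1,1]^{m-2}$. We use Lemma \ref{boxes} with $\eta=\e^2$. The boundary of a square is connected, so $\partial D$ is uniformly normally embedded: take $Y_\e=\{0\}\times[-1,1]^{m-2}$. Hence so is $\R^m\setminus\Int D$, and so is its union with the orthogonal cube $V_0$. Every point of $Z(V_\e)$ is at inner distance $O(\e^2)$ from this union. Thus $Z(V_\e)$ and $Z^i_\e$ are uniformly normally embedded.
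\end{proof}

\noindent{\bf Example 2.} Let $N=m+2$ and $m\ge2$. Here we pinch an unknotted sphere along a knotted cross-section. Zeeman's theorem on $1$-twist spinning \cite{Z2} (see also \cite{Su}) gives the following. For every smooth knotted $(m-1)$-sphere $K\subset S^{m+1}$ there is a smooth unknotted $m$-sphere in $S^{m+2}$ which the equator cuts transversally into two smooth balls, along the connected sum of $K$ and its reflection. Apply this to the $(m-2)$-fold spin of $K_i$, which has the same group as $K_i$. We get a cross-section $J_i\subset S^{N-1}$ whose group maps onto the group of $K_i$.

Identify the unknotted pair with $(\R^N\cup\infty,\R^m\cup\infty)$, with $\infty$ in the open lower hemisphere. By the disc theorem in $\R^N$ and in $\R^m$, we obtain an embedding $f=f_i:\R^m\to\R^N$ with these properties:
\begin{itemize}
\item $f$ is the inclusion outside a compact set, and $f(\R^m)$ is the image of $\R^m$ under a compactly supported homeomorphism of $\R^N$;
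\item $f(\R^m)$ meets the unit sphere transversally in a knot of type $J_i$;
\item the preimage of the unit ball is the unit ball.
\end{itemize}
We may take $f$ semialgebraic and bi-Lipschitz. Indeed, approximate it in the $C^1$ topology by the inclusion plus a polynomial map times a semialgebraic cut-off function. The first two properties persist, and a radial reparametrization restores the third. By transversality,
\begin{equation}\label{radial}
\big||f(x)|-1\big|\ \ge\ \mathrm{const}\cdot\big||x|-1\big| .
\end{equation}
Let $Z^i_\e=f_\e(\R^m)$, where
$$f_\e(x)=\begin{cases} f(x), & |x|\ge1,\\ |x|\,f(x/|x|), & \e^2\le|x|\le1,\\ \e^2f(x/\e^2), & |x|\le\e^2.\end{cases}$$
After a homothety depending on $i$, one cube $B$ serves for all $i$.

\begin{theorem}\label{ex2}
The maps $f_\e:\R^m\to Z^i_\e$ are uniformly bi-Lipschitz, and the sets $Z^i_\e$ form a series of patches.
\end{theorem}

\begin{proof}
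The map $f_\e$ is continuous, and uniformly bi-Lipschitz on each of the three regions. Hence it is uniformly Lipschitz. Put $d=|f_\e(x)-f_\e(x')|$. Suppose that $x'$ is in the middle region and $x$ is in another one, and let $\bar x$ be the radial projection of $x$ to their common boundary. By \eqref{radial}, $|x-\bar x|=O(d)$. Therefore $|f_\e(\bar x)-f_\e(x')|=O(d)$, and so $|\bar x-x'|=O(d)$. If $|x|\ge1$ and $|x'|\le\e^2$, both $d$ and $|x-x'|$ are comparable to $|x|$. This proves the first assertion and (P2).

The pair $(\R^N,Z^i_\e)$ is obtained from $(\R^N,f(\R^m))$ by inserting a product collar along $(S^{N-1},J_i)$, which is bicollared by transversality. This gives (P1). The sets $\e^{-1}Z^i_\e$ converge to the cone $L_i$ over $J_i$. The complement of $\R\times L_i$ is homotopy equivalent to $S^{N-1}\setminus J_i$, so (P3) follows as in Example 1.
\end{proof}

\noindent{\bf Example 3.} Let $N=m+q+1$ with $2\le q\le m$. Now the finger closes up, in the limit, to a $q$-sphere linked with $\R^m$. Write $x=(x',x'')\in\R^q\times\R^{m-q}$, and let $C=[-1,1]^q\times[1,3]$ in the $(x',s)$-space. If $q=m$, put $C_\e=C$. If $q<m$, let $C_\e$ be the closure of
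$$C\setminus\Big(\big([-1+\e,1-\e]^q\times[1+\e,3-\e]\big)\cup\big([0,\e]^q\times[2,3]\big)\Big).$$
This is a hollow box with a hole in its lid, hence a PL $(q+1)$-ball. In both cases
$$V_\e=\big([0,\e]^m\times[0,1]\big)\cup\{(x',s)\in C_\e,\ x''\in[0,\e]^{m-q}\}$$
is a PL $(m+1)$-ball.

Let $(x,y)\in\R^m\times\R^{q+1}$ be the coordinates in $\R^N$, with $y_1=s$, and let $y^0=(1,0,\dots,0)$. Choose a PL map $g_i:[-\frac34,-\frac14]^q\to\partial[-1,1]^{q+1}$ of degree $i$, equal to $y^0$ on the boundary. Define $E_i$ on $Z(V_\e)$ by
$$E_i(x,y)=(x,\ y+g_i(x')-y^0)\quad\text{if }x'\in[-\tfrac34,-\tfrac14]^q\text{ and }1\le s\le\tfrac32,$$
and as the identity elsewhere. Let $Z^i_\e=E_i(Z(V_\e))$.

\begin{theorem}\label{ex3}
These sets are uniformly normally embedded and form a series of patches.
\end{theorem}

\begin{proof}
Over $x'\in[-\frac78,-\frac18]^q$ the set $Z(V_\e)$ has three layers, within $\e$ of $s=0,1,3$. On the middle layer $E_i$ is a fixed bi-Lipschitz shear. Its image lies within $\e$ of $\{|y|_\infty=1\}$, away from the other layers. Since $E_i$ preserves $x$, it is a uniformly bi-Lipschitz PL embedding. This gives (P2).

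For $B=[-4,4]^N$, the set $B\cap Z^i_\e$ is a properly embedded PL $m$-ball in $B$. Every PL ball pair of codimension at least three is standard \cite{Z1}. This gives (P1).

The limit $L_i$ of $Z^i_\e$ consists of $\R^m$, a $q$-sphere $\Sigma_i$ disjoint from it, and a segment joining them. The projection $\Sigma_i\to\R^{q+1}\setminus\{0\}$ has degree $\pm i$. The points where $\R\times L_i$ has local dimension at least three form two components: $\R\times\R^m$, which is contractible, and $\R\times\Sigma_i$, which is not. The image of $H_q$ of the second component in $H_q$ of the complement of the first has index $i$. So the pair $(\R\times\R^N,\R\times L_i)$ determines $i$, and (P3) holds.

Finally, apply Lemma \ref{boxes} to $Z(V_\e)$ with $\eta=\e$. Let $Y_\e$ be the union of $\R^m\setminus(0,\e)^m$, the segment $\{0\}\times[0,1]$, and the set $C'=\partial C\setminus((0,\e)^q\times\{1,3\})$ placed at $x''=0$. It is uniformly normally embedded because $m,q\ge2$. Points of the tube $\partial[0,\e]^m\times[0,1]$ are at inner distance $O(\e)$ from the segment. For $q=m$, the remaining points are clearly at inner distance $O(\e)$ from $C'$. For $q<m$, consider a point $(w,x'')$ with $w\in C_\e$. If $x''\in\partial[0,\e]^{m-q}$, first move $w$ to $C'$ inside $C_\e$, and then move $x''$ to $0$. Otherwise $w\in\partial C_\e$, and we do the same in the opposite order. These paths lie in $Z(V_\e)$ and have length $O(\e)$.
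\end{proof}

\section{Surfaces in $\R^3$}

\begin{theorem}\label{finite}
Let $X\subset\R^3$ be a germ of dimension at most two. The germs in $\R^3$ semialgebraically outer equivalent to $X$ form finitely many classes under semialgebraic ambient Lipschitz equivalence.
\end{theorem}

We work with the sections of the germs. That sections determine the metric type is a principle due to Valette \cite{V1}; we need the following form of it.

\begin{lemma}\label{fibre}
Let $F$ be a semialgebraic map on a subset of $\{(t,z):|z|_\infty\le Ct\}$. If $|F|\le Ct$ and every $F(t,\cdot)$ is $C$-Lipschitz, then $F$ is Lipschitz near $0$.
\end{lemma}

\begin{proof}
Extend each component of $F(t,\cdot)$ by McShane's formula. We may then assume that $F$ is defined on the whole convex cone. It is semialgebraic and continuous on the fibres, hence continuous for small $t$. It is $C^1$ off a nowhere dense semialgebraic set, and $\partial_zF$ is bounded. If $\partial_tF$ were unbounded near $0$, it would be unbounded along a semialgebraic arc $(t,z(t))$ in the $C^1$ locus. But $z(t)$ and $F(t,z(t))$ are Puiseux series of order at least one, so their derivatives are bounded. This contradicts the chain rule.
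\end{proof}

Let $\K$ be the real closed field of germs at $0^+$ of semialgebraic functions of $t$. Semialgebraic sets and maps over $\K$ are germs of real semialgebraic families, and topological statements about them are read in the fibres. All sets and maps over $\K$ below are semialgebraic.

We write $a\lesssim b$ if $a\le Cb$ for a real $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. We write $a\ll b$ if $a/b$ is infinitesimal. A finite element $a$ has a standard part $\st a\in\R$, its limit as $t\to0$. Lipschitz constants are always \emph{real}. A semialgebraic function with finite values has a finite supremum, so estimates may be checked pointwise. A homeomorphism between planar regions has \emph{bounded distortion} if, off a curve, its differential and the inverse of its differential are bounded by a real constant. Between convex regions such a map is bi-Lipschitz.

A curve $J\subset\K^d$ is \emph{round} if it is a bi-Lipschitz image of the boundary of a square. A \emph{move} of $J$ is a bi-Lipschitz homeomorphism of $\K^d$ supported within distance $\lesssim\diam J$ of $J$. For $d=2$ the next lemma is essentially the case of a connected link in \cite{BM}. We give a short proof.

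\begin{lemma}\label{round}
Let $J\subset\K^d$ be round, where either $d=2$, or $d=3$ and $J$ is unknotted. Let $J_0$ be the boundary of a square with $\dist(J,J_0)\lesssim\diam J_0\approx\diam J$. Then a move takes $J$ to $J_0$. Consequently, a bi-Lipschitz homeomorphism between round curves in $\K^2$ extends to one between the discs they bound.
\end{lemma}

\begin{proof}
If $u:J\to\K^d$ is $\frac12$-Lipschitz and $|u|\le\frac12\diam J$, then $\mathrm{id}+u$ extends to a move. Indeed, put $u=0$ at distance at least $\diam J$ from $J$, and extend the components by McShane's formula; the result has Lipschitz constant less than $1$. Call such moves \emph{small}.

Subdivide a parametrization of $J$ so that its derivative oscillates by less than a small real number on each piece. Linear interpolation is then a small move. So we may assume that $J$ is a polygon, and we use induction on the number of vertices. Rescale so that the shortest edge has length $1$ and has a vertex at $0$.

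If all edges are finite, replacing the vertices by their standard parts is a small move, both for $J$ and for $J_0$. The two resulting real polygons differ by a compactly supported real PL homeomorphism.

Otherwise take a maximal chain of finite edges. After a translation it goes from $0$ to $v$, and the adjacent edges $[a,0]$ and $[v,b]$ are infinite. By roundness, the rest of $J$ is infinitely far from $0$. Let $Q=[-M,M]^d$, with $M$ large and real, and let $a',b'$ be the points of $\partial Q$ on $[0,a]$ and $[0,b]$. Replacing $[v,b]$ by $[v,b']\cup[b',b]$ is a small move, since the displacement is $O(1/M)$-Lipschitz. Call the result $J'$. Let $J''$ be obtained from $J$ by replacing the chain and $[v,b]$ by $[0,b]$.

Regard $a',b'$ as vertices of both $J'$ and $J''$, and replace all finite vertices by their standard parts. We get polygons $J'_1$ and $J''_1$, and $J'\to J'_1$ is a small move. They agree outside $Q$, and meet $Q$ in real simple polygonal arcs with the same ends. For $d=3$ both arcs are unknotted: the first is a connected summand of the unknot, and the second is a cone. So a real PL homeomorphism supported in $Q$ takes $J'_1$ to $J''_1$. Thus $J''_1$ is round, and a small move takes it to $J''$, which has fewer vertices than $J$.

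The last assertion follows by radial extension in a square.
\end{proof}

Let $w\ge0$ be a monotone Lipschitz function on $[a,b]\subset\K$, positive on $(a,b)$, with $w\lesssim b-a$. Put $T_w=\{a\le x\le b,\ 0\le y\le w(x)\}$.

\begin{lemma}\label{strip}
Let $F\subset\K^2$ be a closed disc and $\varphi:\partial T_w\to\partial F$ a bi-Lipschitz homeomorphism. Let $\sigma_x$ be the open segment between $\alpha_0(x)=\varphi(x,0)$ and $\alpha_1(x)=\varphi(x,w(x))$. Suppose that, for some real $c>0$,
\begin{equation}\label{inside}
w(x)\le c\min(x-a,b-x)\ \text{ and }\ \sigma_x\cap\partial F=\emptyset\quad\Longrightarrow\quad\sigma_x\subset F .
\end{equation}
Then $\varphi$ extends to a homeomorphism $T_w\to F$ of bounded distortion.
\end{lemma}

\begin{proof}
We may assume that $w$ is nondecreasing. Let $L$ be a common Lipschitz constant of $\varphi^{\pm1}$ and $w$. Constants in $O(\cdot)$ depend only on $L$. Fix a real $\delta>0$, small in terms of $L$ and $c$. Choose a finite set $Q\ni a,b$ such that $\alpha_0',\alpha_1',w'$ exist and oscillate by at most $\delta$ on each complementary interval $I$. Put $d(x)=\dist(x,Q)$.

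Let $I'$ be the convex hull of $\{x\in\bar I: w(x)\le\delta d(x)\}$, and discard it if it has no interior. Since $d$ is concave on $I$, comparison of $w$ with its chord gives $w\le2\delta d$ on $I'$. For $x\in I'\cap I$, the inequality $w(x-d(x))\ge0$ gives $w'(x)\le3\delta$. Hence $w'\le 4\delta$ on $I$. Thus $|\alpha_1-\alpha_0|=O(\delta d(x))$ on $[x-d(x),x+d(x)]$. It follows that on $I$ both $\alpha_0'$ and $\alpha_1'$ equal $e+O(\delta)$, for a fixed vector $e$ with $1/L\le|e|\le L$.

For $x\in I'$, the segment $\sigma_x$ has length at most $Lw(x)$, and $\alpha_1(x)$ is at distance at least $w(x)/L$ from the curve $\alpha_0$. So the component of $\sigma_x$ normal to $e$ is at least $w(x)/2L$. Therefore $\sigma_x$ misses $\alpha_0(I)\cup\alpha_1(I)$. The rest of $\partial F$ is at distance at least $d(x)/L$ from $\alpha_0(x)$. By \eqref{inside}, $\sigma_x\subset F$.

These segments are pairwise disjoint. Within one $I'$, corresponding points of $\sigma_x$ and $\sigma_{x'}$ differ by $(x'-x)(e+O(\delta))$, which is not parallel to $\sigma_x$. For points of different intervals, $|\alpha_0(x)-\alpha_0(x')|\ge(d(x)+d(x'))/L$, which exceeds the sum of the two lengths. Over $I'$ define
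$$\Phi(x,y)=\alpha_0(x)+\frac{y}{w(x)}\big(\alpha_1(x)-\alpha_0(x)\big).$$
This map is injective. We have $\Phi_x=e+O(\delta)$, and $\Phi_y$ is bounded with normal component at least $1/2L$. So $\Phi$ has bounded distortion.

Let $[u,v]$ be the closure of a component of $[a,b]\setminus\bigcup I'$. It contains a point of $Q$. Either it is $[a,b]$, or $w\le\delta d$ at one of its ends. In both cases $w(v)\lesssim v-u$. For $x\in(u,v]$, there is $x'\in[u,x]$ with $d(x')\gtrsim x-u$ and $w(x')>\delta d(x')$. Hence $w(x)\approx w(u)+x-u$. So the part of $T_w$ over $[u,v]$ is bi-Lipschitz equivalent to a trapezoid or triangle whose height and width are comparable, and its boundary is round. By the transversality and distance estimates above, $\varphi$ and $\Phi$ give a bi-Lipschitz embedding of this boundary. Extend it by Lemma \ref{round}.

The segments over the ends of the intervals $I'$ are disjoint crosscuts of $F$. They divide $F$ into discs, which are exactly the images of our pieces. So the maps glue to a homeomorphism.
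\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $Y_1,Y_2,\dots$ be semialgebraically outer equivalent to $X$. It suffices to show that two of them are semialgebraically ambient equivalent.

\smallskip
{\bf Step 1.} \emph{Reduction to the plane.} Let $\pi$ be the stereographic projection, and put $\Theta(p)=(|p|,|p|\pi(p/|p|))$. This map is bi-Lipschitz on the preimage of any cone $\{|z|_\infty\le Ct\}$. The tangent cone of $Y_i$ misses a ray. So, after applying the cone over a M\"obius transformation, we may assume that $\Theta(Y_i)\subset\{|z|_\infty\le t/2\}$.

By \cite[Corollary 0.2]{V1}, a semialgebraic outer equivalence of germs can be replaced by one preserving the distance to the origin. Add the boundary of the square $\Omega=[-t,t]^2$ to the sections of $\Theta(Y_i)$. We obtain a closed bounded set $A\subset\K^2$ of dimension one and bi-Lipschitz embeddings $f_i:A\to\K^2$, such that $f_i(A)$ is the enlarged section of $\Theta(Y_i)$ and every $f_lf_i^{-1}$ is the identity on $\partial\Omega$.

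We shall extend some $f_lf_i^{-1}$, $l\ne i$, to a homeomorphism of bounded distortion between two discs. It then restricts to a bi-Lipschitz homeomorphism of $\Omega$ fixing the boundary. By Lemma \ref{fibre}, this homeomorphism, extended by the identity, gives the required equivalence.

\smallskip
{\bf Step 2.} \emph{The structure of $A$.} By the regular vector theorem \cite[Theorem 2.2]{V2}, after a bi-Lipschitz homeomorphism of $\K^2$ the slopes of $A$ are bounded by a real constant. So there is a finite set $P_0\subset\K$ such that $A$ consists of the finite set $P=A\cap(P_0\times\K)$ and finitely many disjoint \emph{branches}. These are graphs of Lipschitz functions over the intervals of $\K\setminus P_0$. By the preparation theorem \cite{DS}, we may enlarge $P_0$ so that any two branches $\xi,\eta$ over the same interval satisfy
\begin{equation}\label{prep}
|\xi(x)-\eta(x)|\approx \kappa\,|x-a|^\mu\qquad\text{for some }\kappa\in\K,\ a\in P_0,\ \mu\in\mathbb Q .
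\end{equation}

Choose $\lambda_1\gg\dots\gg\lambda_s>\lambda_{s+1}=0$ so that each nonzero distance within $P$ or within $P_0$ is comparable to some $\lambda_j$. A \emph{cluster of level $j$} is a class of the relation $|p-p'|\lesssim\lambda_j$ on $P$. Choose a base point $p=(p_1,p_2)$ in each cluster.

For a cluster of level $j\le s$, the standard parts of the finite points of $(A-p)/\lambda_j$ form a real graph. Its vertices are $\infty$ and the images of the subclusters of level $j+1$. Its edges come from branches. By \eqref{prep}, two branches give either the same open edge or disjoint ones.

Fix a large real $M$. For a cluster of level $j+1$, where $1\le j\le s$, put $r_1=M\lambda_{j+1}$ and $r_2=\lambda_j/M$. Consider the branches of length $\gtrsim\lambda_j$ with an end in this cluster. Their parts on which $r=|x-p_1|$ lies in $[r_1,r_2]$ are the \emph{radial arcs} of the cluster. By \eqref{prep}, two distinct such arcs $a_0,a_1$, parametrized by $r$, satisfy
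\begin{equation}\label{width}
|a_0(r)-a_1(r')|\approx|r-r'|+w(r),
\end{equation}
where $w(r)=\kappa r^\mu\lesssim r$ for some $\kappa$ and $\mu$. (For arcs on opposite sides of $p$, take $w(r)=r$.) This function $w$ is monotone and Lipschitz. Also $|a_0(r)-p|\approx r$.

The ends of radial arcs outside $P$ are called \emph{marked points}. The rest of $A\setminus P$ consists of \emph{middle arcs} joining marked points. Each edge of a graph of level $j$ carries two \emph{marks}, the images of marked points. Over the part between the marks lies a \emph{bundle} of middle arcs. Two arcs of a bundle, parametrized by $x$, satisfy \eqref{width} with a constant $w\ll\lambda_j$.

\smallskip
{\bf Step 3.} \emph{A cell decomposition.} Let $f=f_i$. For a cluster of level $j\le s$, the map $f$ induces a bi-Lipschitz embedding of its real graph, with image $\Gamma=\st((f(A)-f(p))/\lambda_j)$.

The derivative of $f$ along a branch is bounded and semialgebraic. The standard part of its graph, in the rescaled variable $x$, has dimension at most one, so it contains finitely many vertical segments. Hence, except at finitely many real values of $x$, the derivative has constant standard part on the infinitesimal neighbourhood of $x$, and this standard part is tangent to $\Gamma$. We choose $M$ so that no mark is exceptional for any $f_i$. This excludes only countably many values.

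In $\R^2\cup\infty$, choose disjoint polygonal discs around the vertices of $\Gamma$. Each disc is to meet $\Gamma$ in the part between its vertex and the adjacent marks, and its boundary polygon is to cross $\Gamma$ transversally at these marks. Outside the discs, draw a polygonal arc on either side of each edge, enclosing its middle part in a topological rectangle. Cut the remaining region into embedded closed discs by further polygonal arcs. The number of arcs needed (not of their segments) is bounded in terms of $A$.

Transfer this drawing to $\K^2$ by $z\mapsto f(p)+\lambda_jz$, with one change at each mark. Infinitesimally near a mark, at scale $\lambda_j$, the set $f(A)$ consists of disjoint graphs of infinitesimal slope over the tangent line of $\Gamma$. Replace the mark by the images of the marked points on these graphs, joined in order by \emph{cross segments}. By \eqref{width}, the length of a cross segment is comparable to the distance from either end to the graph through the other end. So its angle with the tangent line is not infinitesimal. Thus, near the mark, the new polygon is a Lipschitz graph over the normal line. The new polygons are simple, and they meet $f(A)$ exactly at the images of the marked points, transversally.

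Each cluster of level $j+1$ now has an annulus. It is bounded by the polygon around its vertex at level $j$ and by its own polygon around $\infty$. For $j=s$, the inner polygon is replaced by the point $f(p)$. This annulus meets $f(A)$ in the images of the radial arcs (together with $f(p)$ if $j=s$). If there are no radial arcs, join its two boundary components by a segment of a ray from $f(p)$ in a generic real direction. Parametrize it linearly by $[r_1,r_2]$ and treat it as a radial arc.

We have divided a disc containing $f(A)$ into cells, whose number is bounded in terms of $A$. The $2$-cells are of three kinds:
\begin{itemize}
\item \emph{strips} between consecutive arcs of a bundle;
\item \emph{sectors} between consecutive radial arcs in an annulus;
\item the remaining cells, which we call \emph{thick}.
\end{itemize}

\smallskip
{\bf Step 4.} \emph{The shape of the cells.} The boundary of a thick cell of level $j$ consists of bi-Lipschitz arcs of length $\approx\lambda_j$, meeting at angles that are not infinitesimal. After rescaling, its standard part is a simple closed curve. So this boundary is round.

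For a strip, \eqref{width} and the transversality of the cross segments give a bi-Lipschitz parametrization of its boundary by $\partial T_w$. For small $c$, the segment $\sigma_x$ in \eqref{inside} lies in the rectangle around the bundle. The two sides of the strip are crosscuts of this rectangle, so a segment that joins them without crossing them lies in the strip. Thus Lemma \ref{strip} applies.

Let $F$ be a sector with sides $\alpha_0,\alpha_1$, and assume $f(p)=0$. The sides may be close to each other on the outside of $F$, or may coincide. We therefore pass to the double cover $\psi(z)=z^2/|z|$, in complex notation. It satisfies
$$|\psi(z)-\psi(z')|\approx\min(|z-z'|,|z+z'|).$$
Let $\tilde F$ be a lift of $F$. It is a closed disc with bi-Lipschitz sides $\tilde\alpha_0,\tilde\alpha_1$, and
$$|\tilde\alpha_0(r)-\tilde\alpha_1(r')|\approx|r-r'|+\tilde w(r),\qquad\text{where }\tilde w=|\tilde\alpha_0-\tilde\alpha_1| .$$

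We claim that $\tilde w\approx w^*$ on all of $[r_1,r_2]$, where $w^*$ is one of the two functions $w$ and $r$. If $\alpha_0=\alpha_1$, then $\tilde\alpha_1=-\tilde\alpha_0$, and we take $w^*=r$. Otherwise, the smaller of the two numbers $|\tilde\alpha_0(r)\pm\tilde\alpha_1(r)|$ is $\approx w(r)$ and the larger is $\approx r$. For a small real $c>0$, the set $\{r>0:w(r)\le cr\}$ is an interval on which these numbers are never equal. So the same one is the smaller throughout this interval. Off the interval both are $\approx r\approx w(r)$. The claim follows.

The end of $F$ at $r_l>0$, $l=1,2$, is of one of two types. It may be a cross segment. Otherwise its standard part at scale $r_l$ runs along a real polygon from one mark to the next, at most once around, and lifts to a simple arc with distinct ends. In both cases the end of $\tilde F$ is a bi-Lipschitz arc of length $\approx\tilde w(r_l)$. For $z$ on this end,
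$$|z-\tilde\alpha_0(r)|\approx|z-\tilde\alpha_0(r_l)|+|r-r_l| ,$$
and likewise for $\tilde\alpha_1$. Indeed, if both points are infinitesimally close to the corner at scale $r_l$, this is transversality. If not, either their standard parts differ or $r\gg r_l$. The two ends of $\tilde F$ are at distance $\approx r_2$.

Hence, parametrizing the sides by $r$ and the ends with any speed $\approx1$, we get a bi-Lipschitz map $\partial T_{w^*}\to\partial\tilde F$. If $w^*=r$, condition \eqref{inside} is vacuous for $c<1$. Let $w^*=w$. The point $\tilde\alpha_0(r)$ is at distance $\gtrsim\min(r-r_1,r_2-r)$ from the boundary of the lifted annulus and from the arc $-\tilde\alpha_0$. For small $c$, the segment $\sigma_r$ in \eqref{inside} therefore lies in one of the three parts into which $\tilde\alpha_0,\tilde\alpha_1,-\tilde\alpha_0$ cut that annulus. Only $\tilde F$ is adjacent to both $\tilde\alpha_0$ and $\tilde\alpha_1$. So \eqref{inside} holds, and Lemma \ref{strip} applies to $\tilde F$.

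\smallskip
{\bf Step 5.} \emph{Comparison.} To $f_i$ assign the combinatorial type of its cell complex, with the following labels:
\begin{itemize}
\item the point or arc of $A$ corresponding to each vertex or edge in $f_i(A)$;
\item the kind and the cluster of every other cell;
\item the choice of $w^*$ for each sector.
\end{itemize}
There are finitely many possibilities. So two embeddings $f_i,f_l$ have the same data.

Map their $1$-skeleta to each other by $f_lf_i^{-1}$ on $f_i(A)$, and proportionally to arclength on the other edges. Corresponding edges have comparable lengths. For cross segments this holds because their ends come from the same points of $A$, and for the other auxiliary edges because they have the same level.

The map extends over the thick cells by Lemma \ref{round}. Corresponding strips, and lifts of corresponding sectors, have boundaries parametrized by the same $\partial T_w$ or $\partial T_{w^*}$, compatibly with this map. So it extends over them by Lemma \ref{strip}. Since $\psi$ has bounded differential with bounded inverse, the resulting homeomorphism has bounded distortion. By Step 1, this completes the proof.
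\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $1\le k<n$.

\smallskip
{\rm (A)} Suppose that $4\le n\le2k$. For every semialgebraic germ $(S,0)\subset\R^n$ of dimension $k$ and every $\nu>1$, there are an arc $\gamma\subset S$ and semialgebraic germs $(X_i,0)\subset\R^n$, $i=1,2,\dots$, with the following properties.
\begin{itemize}
\item[1)] $X_i=h_i(S)$ for a homeomorphism germ $h_i$ of $(\R^n,0)$ which is the identity outside the horn $\{\dist(p,\gamma)\le|p|^\nu\}$ and satisfies $|h_i(p)-p|\le|p|^\nu$.
\item[2)] Any two of the germs $X_i$ are semialgebraically outer equivalent.
\item[3)] The tangent cone of each $X_i$ is equal to that of $S$.
\item[4)] No two of the germs $X_i$ are ambient Lipschitz equivalent, even by a map that is not semialgebraic.
\item[5)] If $k\ge3$ and $S$ is normally embedded, so is each $X_i$.
\item[6)] If $n=k+2\ge5$, each $X_i$ is semialgebraically outer equivalent to $S$.
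\end{itemize}

\smallskip
{\rm (B)} For all other pairs $(k,n)$, no infinite sequence of $k$-dimensional semialgebraic germs in $\R^n$ satisfies both {\rm 2)} and {\rm 4)}.
\end{theorem}

\begin{proof}
In Steps 1--5 we assume $4\le n\le 2k$, and put $m=k-1$ and $N=n-1$. Then $3\le N\le2m+1$, so one of Theorems \ref{ex1}, \ref{ex2} and \ref{ex3} provides a series of patches $Z^i_\e$. They are uniformly normally embedded if $k\ge3$. Rescale them so that $B=[-1,1]^N$.

\smallskip
{\bf Step 1.} \emph{Flattening $S$ in a horn.} Choose an arc $\gamma$ along which, except at $0$, the set $S$ is a smooth $k$-manifold. The limit of the tangent spaces along $\gamma$ contains the tangent ray of $\gamma$. Choose coordinates $(t,z)=(t,x,y)\in\R\times\R^m\times\R^{n-k}$ in which this limit is $\{y=0\}$ and the ray is the positive $t$-axis. After subtracting from $z$ a $C^1$ function of $t$ with zero derivative at $0$, we may assume that $\gamma$ is this half-axis.

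In a small cube around each point $(t,0)$, the set $S$ is a graph $y=g(t,x)$ of small slope. The radius of the cube can be chosen semialgebraically in $t$, so it is bounded below by a power of $t$. Hence, for a large integer $\beta>\nu+1$, the part of $S$ in $\{|z|_\infty\le2t^{\beta-1}\}$ is the graph of a Lipschitz map $g$ on $\{|x|_\infty\le2t^{\beta-1}\}$, with $|g|\le|x|_\infty/4$. Here and below $t\ge0$.

Extend $g$ by McShane's formula and replace $y$ by $y-g(t,x)$, as in \cite{BFJ}. After this semialgebraic bi-Lipschitz change of coordinates, $S$ coincides with $\R\times\R^m$ in $\{|z|_\infty\le t^{\beta-1}\}$. Put $W=\{|z|_\infty\le t^\beta\}$ and $W'=\{|z|_\infty\le2t^\beta\}$, and define
$$X_i=(S\setminus W)\cup\{(t,t^\beta z):t>0,\ z\in B\cap Z^i_t\}\cup\{0\}.$$
This is a version of the hornification of \cite{BBG}. We shall use the estimate
\begin{equation}\label{gap}
|p-p'|\ge \mathrm{const}\cdot t^\beta\qquad\text{for }p=(t,z)\in W,\ p'\notin W' .
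\end{equation}

\smallskip
{\bf Step 2.} \emph{Properties {\rm 1)} and {\rm 3)}.} By (P1) and Hardt's triviality theorem \cite{H}, for small $t>0$ there is a continuous family of homeomorphisms $G_t:(B,B\cap\R^m)\to(B,B\cap Z^i_t)$. The restriction of $G_t$ to $\partial B$ preserves $\partial B\cap\R^m$. Precomposing with the radial extension of the inverse of this restriction, we make $G_t$ the identity on $\partial B$.

Put $h_i(t,t^\beta z)=(t,t^\beta G_t(z))$ on $W$, and $h_i=\mathrm{id}$ elsewhere. This homeomorphism takes $S$ to $X_i$ and moves $p$ by $O(|p|^\beta)$. Since $\beta>\nu$, property 1) holds in the original coordinates. It implies 3).

\smallskip
{\bf Step 3.} \emph{Properties {\rm 2)} and {\rm 6)}.} The maps in (P2) define, section by section, a semialgebraic bijection $\mathrm{id}+F:X_i\to X_j$. Here $F=0$ outside $W$, and $|F|=O(t^\beta)$. By Lemma \ref{fibre}, $F$ is Lipschitz on $X_i\cap W'$. By \eqref{gap}, it is Lipschitz on $X_i$. The same holds for the inverse bijection, which proves 2). For $n=k+2\ge5$, the same argument applied to the maps $f_\e:\R^m\to Z^i_\e$ of Theorem \ref{ex2} proves 6).

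\smallskip
{\bf Step 4.} \emph{Property {\rm 5)}.} By the criterion of Mendes and Sampaio \cite{MS}, a germ with connected link is normally embedded if and only if its sections by small spheres are uniformly normally embedded. Any subanalytic norm may be used, and we take the maximum norm. The sections of $X_i\cap W'$ are then $t^\beta(2B\cap Z^i_t)$. They are uniformly normally embedded, because the nearest point retraction onto $2B$ maps $Z^i_t$ into itself. So $X_i\cap W'$ is normally embedded.

Let $p,p'\in X_i$ with $p'\notin W'$. If $p\in W$, join it in $X_i\cap W'$ to a point outside $W$ by a path of length $O(t^\beta)$. By \eqref{gap}, this length is $O(|p-p'|)$. We may thus assume that $p,p'\in S\setminus W$. Join them in $S$ by a path of length $O(|p-p'|)$. If it meets $W$, replace the part between its first and last points in $W$ by a short path in $X_i\cap W'$. This proves 5).

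\smallskip
{\bf Step 5.} \emph{Property {\rm 4)}.} A \emph{limit set} of a germ $X$ is a limit of sets $(X-p_l)/r_l$, where $p_l\to0$ and $r_l\to0^+$. Let $\mathcal T(X)$ be the set of homeomorphism types of the pairs $(\R^n,L)$, where $L$ is a limit set. The Hausdorff limits of a semialgebraic family of compact sets again form a semialgebraic family \cite{LS}. Hence $\mathcal T(X)$ is finite, by Hardt's theorem.

The argument of \cite{S} shows that $\mathcal T(X)$ is an ambient Lipschitz invariant. Namely, let $h$ be a bi-Lipschitz homeomorphism germ. By the Arzel\`a--Ascoli theorem, a subsequence of the maps $z\mapsto(h(p_l+r_lz)-h(p_l))/r_l$ converges to a bi-Lipschitz embedding of $\R^n$ in itself. It is onto by invariance of domain, and it takes $L$ to a limit set of $h(X)$.

Let $a$ and $c$ be as in (P3). Rescale $X_i$ by the factor $t^{-\beta-a}$ about the point $(t,t^\beta c)$. For $t'=t+\tau t^{\beta+a}$ with $\tau$ bounded, the point $(t',t'^\beta z)$ goes to
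$$\big(\tau,\ (t'/t)^{\beta+a}\,t'^{-a}(z-c)+O(t^{\beta-1})\big).$$
The complement of the horn $\{|z|_\infty\le t^{\beta-1}\}$ goes to infinity. So the rescaled sets converge to $\R\times L_i$ as $t\to0$.

By (P3) and the finiteness of $\mathcal T$, each ambient Lipschitz class contains only finitely many of the germs $X_i$. Passing to a subsequence, we obtain 4). This proves (A).

\smallskip
{\bf Step 6.} \emph{The remaining dimensions.} If $n\ge2k+1$, every semialgebraic bi-Lipschitz embedding into $(\R^n,0)$ of a $k$-dimensional germ in $\R^n$ extends to a bi-Lipschitz homeomorphism germ of $(\R^n,0)$, by \cite[Theorem 5.9]{BFJ}. So 2) and 4) are incompatible. The only other pair outside the range $4\le n\le 2k$ is $(k,n)=(2,3)$, and it is covered by Theorem \ref{finite}. This proves (B).
\end{proof}

\begin{remark}
The case $(k,n)=(2,4)$ must be excluded from 5) and 6). Let $S$ be a plane in $\R^4$, and let $X$ be a normally embedded germ satisfying 1) and 3). By \cite{MS}, its sections are uniformly normally embedded. In the chart $\Theta$ of Section 3 they therefore define a round unknotted curve in $\K^3$ of diameter $\approx t$. By Lemmas \ref{round} and \ref{fibre}, $X$ is ambient Lipschitz equivalent to the cone over the boundary of a square, and hence to $S$. Since a germ outer equivalent to a plane is normally embedded, neither conclusion is compatible with 4).
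\end{remark}

\begin{remark}
In (B) we use that the outer equivalences are semialgebraic, and we make no claim about arbitrary ones. We also do not decide here whether conclusion 6) can hold for all $S$ in a codimension other than two.
\end{remark}

\end{document}
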